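\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\mathrm{Op}_\hbar}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Regularized inversion without ellipticity]{Regularized inversion of data with rough or white noise: sharp convergence without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Tikhonov regularization with an $H^r$ penalty for the measurement
\[
m=Au+\delta\eps
\]
on a closed manifold. Here $A$ is a pseudodifferential operator of order $-t$ and the noise $\eps$ is a distribution. For injective elliptic $A$ and the regularization parameter $\alpha=\alpha_0\delta^\kappa$, Kekkonen, Lassas and Siltanen proved convergence in a range of Sobolev norms.

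We determine exactly when ellipticity can be dropped. For noise in $H^s$, $s\le0$, the same range is valid for all injective $A$ if and only if $\kappa\le 2(t+r+1)/(t+r+1-s)$. For almost every realization of white Gaussian noise the condition is $\kappa\le2$. Beyond these thresholds the reconstructions can diverge even as distributions. Under a one-sided stability estimate we find the optimal exponents of convergence, for every Sobolev smoothness of $u$. We also compute the almost sure leading term of the propagated white noise.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Regularization of rough data}
Let $N$ be a closed Riemannian manifold of dimension $d$. We want to recover a function $u$ on $N$ from the indirect measurement
\begin{equation}\label{model}
m_\delta=Au+\delta\eps,
\end{equation}
where $\delta>0$ is small and $\eps$ is a distribution. We assume that $A\in\Psi^{-t}$ with $t>0$, where $\Psi^m$ denotes the pseudodifferential operators on $N$ with symbols in $S^m_{1,0}$. Functions and operators are real. We write $\Lambda=(I-\Delta)^{1/2}$ and $\|v\|_{H^q}=\|\Lambda^qv\|_{L^2}$.

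Fix $r\ge0$. If the data are not square integrable, the Tikhonov functional with penalty $\alpha\|v\|_{H^r}^2$ is infinite. Following \cite{KLS14}, one minimizes instead $\|Av\|_{L^2}^2-2\bra m,Av\cet+\alpha\|v\|_{H^r}^2$. This leads to
\begin{equation}\label{Tikh}
T_\alpha(m)=(A^*A+\alpha\Lambda^{2r})^{-1}A^*m .
\end{equation}
We take \eqref{Tikh} as the definition. It gives a bounded map $H^s\to H^{s+t+2r}$ for every $s\in\R$. The notation $\alpha(\delta)$ always means $\alpha_0\delta^\kappa$ with constants $\alpha_0,\kappa>0$.

The main theorem of Kekkonen, Lassas and Siltanen \cite{KLS14} concerns an \emph{elliptic} operator $A$ that is injective on $L^2$. For $u\in H^r$ and $\eps\in H^s$, $-t-r<s<-d/2$, it gives $T_{\alpha(\delta)}(m_\delta)\to u$ in $H^\zeta$ when
\begin{equation}\label{range}
\zeta\le s-t+2(t+r)/\kappa,
\end{equation}
together with rates. (The restriction $\zeta\le r$ has to be understood.) Injectivity is needed to identify $u$. Ellipticity is a much stronger requirement, and it fails as soon as the sensitivity of the instrument vanishes at one point. Our aim is to find out what happens without it.

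\subsection{Two descriptions of the noise}
White Gaussian noise is the random distribution $W$ for which $\bra W,\phi\cet\sim \mathcal N(0,\|\phi\|_{L^2}^2)$ for all $\phi\in C^\infty(N)$. Almost surely $W\in H^s$ for all $s<-d/2$. So one can either treat $\eps$ as an arbitrary element of $H^s$, as in \cite{KLS14}, or ask what happens for almost every realization of $W$. For elliptic operators the two descriptions lead to the same exponents as $s\uparrow-d/2$. We will see that in general they do not.

\medskip\noindent{\bf Example 1.}
{\em Let $Au=\Lambda^{-t}(bu)$, where $b\in C^\infty(N)$ vanishes on a nonempty set of measure zero, possibly to infinite order. Then $A$ is injective on $L^2$. It annihilates the point masses at the zeros of $b$, so it is neither elliptic nor hypoelliptic. By Theorem \ref{thm:white} below, the choice $\alpha=\delta^2$ gives almost sure convergence under white noise in $H^\zeta$ exactly for $\zeta<r-d/2$. This is the same range as for $b=1$.}

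\subsection{Main results}
We denote
\[
\mu=t+r,\qquad \kappa_*(s)=\frac{2(\mu+1)}{\mu+1-s}\quad (s\le0).
\]

\begin{theorem}\label{thm:conv}
\begin{itemize}
\item[(i)] Let $A\in\Psi^{-t}$ be injective on $H^r$. Let $u\in H^r$, $\eps\in H^s$ with $s\le0$, and $\kappa\le\kappa_*(s)$. Then
\[
\lim_{\delta\to0}T_{\alpha(\delta)}(m_\delta)=u\quad\text{in }H^\zeta
\]
for every $\zeta\le\min\{r,s+t+2r\}$ that satisfies \eqref{range}.
\item[(ii)] On every $N$ there are an operator $A\in\Psi^{-t}$, injective on $L^2$, and a function $\varphi\in C^\infty(N)$ with the following property. Whenever $s\le0$ and $\kappa>\kappa_*(s)$, there is $\eps\in H^s$ such that for all $u\in H^r$
\begin{equation}\label{diverge}
\limsup_{\delta\to0}|\bra T_{\alpha(\delta)}(m_\delta),\varphi\cet|=\infty .
\end{equation}
\end{itemize}
\end{theorem}

The condition $\zeta\le \min\{r,s+t+2r\}$ only ensures that $u$ and $T_\alpha(m_\delta)$ belong to $H^\zeta$.

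To obtain rates we quantify injectivity by the one-sided estimate
\begin{equation}\label{stab}
\|v\|_{H^{-t_0}}\le C\|Av\|_{L^2},\qquad v\in C^\infty(N),
\end{equation}
where $t_0\ge t$. Injective elliptic operators satisfy \eqref{stab} with $t_0=t$. We put
\[
\nu=t_0+r,\qquad \rho(q)=\min\Big\{\frac q{\mu+1},\,\frac q\nu,\,1\Big\}\quad(q\in\R).
\]

\begin{theorem}\label{thm:rate}
Let $A\in\Psi^{-t}$ satisfy \eqref{stab}. Let $\tau\in\R$, $s\le0$ and $\zeta\le\min\{\tau,s+t+2r\}$. There is $C$ such that for all $u\in H^\tau$, $\eps\in H^s$, $\delta>0$ and $0<\alpha\le1$,
\begin{equation}\label{rate}
\|T_\alpha(m_\delta)-u\|_{H^\zeta}\le C\big(\alpha^{\beta/2}\|u\|_{H^\tau}+\delta\,\alpha^{(\gamma-1)/2}\|\eps\|_{H^s}\big),
\end{equation}
with the following exponents.
\begin{itemize}
\item[(i)] If $t_0<t+1$, then
\[
\beta=\min\Big\{\frac{\tau-\zeta}{\nu},2\Big\},\qquad
\gamma=\min\Big\{\frac{r+s-\zeta}{\mu},\frac{r+s-\zeta}{\nu},1\Big\}.
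\]
\item[(ii)] If $t_0\ge t+1$, then
\[
\beta=\rho(r-\zeta)+\rho(\tau-r),\qquad
\gamma=\min\Big\{\frac{r+s-\zeta}{\mu},\rho(r-\zeta)+\rho(s)\Big\}.
\]
\end{itemize}
Both exponents are optimal, on every $N$ and for all admissible values of the parameters. That is, if $\beta$ or $\gamma$ is increased, then \eqref{rate} fails for some $A\in\Psi^{-t}$ satisfying \eqref{stab}.
\end{theorem}

For $t_0=t$, $\tau=r$ and $\alpha=\alpha(\delta)$, case (i) gives precisely the rates of \cite{KLS14}. In case (ii) the operator can move noise from high to low frequencies, and this produces the denominator $\mu+1$. The next theorem shows that typical white noise is not affected by this mechanism.

\begin{theorem}\label{thm:white}
Let $A\in\Psi^{-t}$ be injective on $H^r$, let $u\in H^r$ and $\eps=W$. Assume that $\zeta<t+2r-d/2$, and put $\zeta_*=-d/2-t+2\mu/\kappa$.
\begin{itemize}
\item[(i)] If $\kappa\le2$, $\zeta\le r$ and $\zeta<\zeta_*$, then $T_{\alpha(\delta)}(m_\delta)\to u$ in $H^\zeta$ almost surely. If $\kappa>2$, then \eqref{diverge} holds almost surely for the operator of Theorem \ref{thm:conv}(ii).
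\item[(ii)] Let $A$ be classical with principal symbol $a\not\equiv0$. If $\zeta>r-d/2$, then almost surely
\begin{equation}\label{weyl}
\lim_{\alpha\to0}\alpha^{\frac{\zeta+t+d/2}{\mu}}\|T_\alpha(W)\|_{H^\zeta}^2
=\frac1{(2\pi)^d}\int_{T^*N}\frac{|\xi|^{2\zeta}|a|^2}{(|a|^2+|\xi|^{2r})^2}\,dx\,d\xi .
\end{equation}
For every $\kappa>0$ and $\zeta_*\le\zeta\le r$, almost surely $T_{\alpha(\delta)}(m_\delta)\not\to u$ in $H^\zeta$.
\item[(iii)] Let \eqref{stab} hold with any $t_0\ge t$. Almost surely and in root mean square, as $\alpha\to0$,
\[
\|T_\alpha(W)\|_{H^\zeta}=O(\alpha^{(\gamma_W-1)/2}),\quad
\gamma_W=\min\Big\{\frac{r-\frac d2-\zeta}{\mu},\frac{r-\frac d2-\zeta}{\nu},1\Big\}.
\]
A factor $|\log\alpha|^{1/2}$ is to be inserted if $\zeta=-t_0-d/2$, or if $\zeta=r-d/2$ and $t_0>t$. The exponent $\gamma_W$ is optimal in the sense of Theorem \ref{thm:rate}.
\end{itemize}
\end{theorem}

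For example, let $u\in H^r$ and $-t_0\le\zeta<r-d/2$. Theorems \ref{thm:rate} and \ref{thm:white}(iii) with $\alpha=\delta^{2\nu/(\nu+d/2)}$ give the rate $\delta^{(r-\zeta)/(r+t_0+d/2)}$. This is the minimax rate for the elliptic operator $\Lambda^{-t_0}$, see \cite{Cav}.

\subsection{Literature review}
Optimal rates for Tikhonov regularization in Hilbert scales go back to Natterer \cite{Nat}. Noise outside the data space is treated in \cite{Egger,MT}, and white noise with non-commuting operators in \cite{GVY,Mathe} and recently in \cite{DFG}. The Hilbert scale theory rests on a two-sided link condition such as $\|Av\|_{L^2}\simeq\|v\|_{H^{-t}}$, which for pseudodifferential operators forces ellipticity. We claim no novelty for the exponents in the case $t_0=t$.

The closest earlier work without ellipticity is \cite{KLS16}. It treats injective hypoelliptic operators with symbols of size between $|\xi|^{-t_0}$ and $|\xi|^{-t}$. These operators satisfy \eqref{stab}, by a parametrix and a compactness argument. For white noise, $\alpha=\delta^2$, $0<\tau<r-d/2$ and $t_0\le t+\tau/3$, Theorem 2 of \cite{KLS16} bounds the root mean square $L^2$ error by $C\delta^{(\tau-3(t_0-t))/\nu}$. For the penalty in \eqref{Tikh}, our results replace the loss $3(t_0-t)$ by at most $\max\{t_0-t-1,0\}$. They need neither hypoellipticity nor an upper bound on $t_0$.

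A second approach is variational \cite{BHK,NGW,WSH,WH}, and it also covers nonlinear problems and other penalties. One estimates the residual together with the error measured by the penalty, and reaches other norms through a stability estimate. In our setting, with $s\ge-\mu$, this argument gives convergence for $\kappa\le2\mu/(\mu-s)$ and the exponent $\min\{(r-\zeta)/\nu,1\}+s/\mu$ in place of $\gamma$. For $s<0$ the threshold $\kappa_*(s)$ is strictly larger. So is $\gamma$, when in addition $\zeta<r$ and $t_0>t$.

Our upper bounds add to the usual energy estimate a conjugation by a slowly varying weight, in the spirit of Combes and Thomas \cite{CT}. Our counterexamples use radial points. The transfer of energy between frequencies at such points is known from the study of operators of order zero \cite{CS,DZ}. To our knowledge its effect on regularization has not been noticed before.

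\section{Analysis of the commuting case}\label{sec:comm}

We first fix the notation. We write $\|\cdot\|_q$ for the $H^q$ norm, $\|\cdot\|$ for the $L^2$ norm or operator norm, and $\|\cdot\|_{q\to q'}$ for the norm of a map $H^q\to H^{q'}$. Let $e_j$ be an orthonormal basis of eigenfunctions of $\Lambda$ with eigenvalues $\lambda_j\ge1$. By Weyl's law, $\#\{j:\lambda_j\le\lambda\}\le C\lambda^d$. Put
\[
B=A\Lambda^{-r}\in\Psi^{-\mu},\qquad \eta=\sqrt\alpha\in(0,1],\qquad p=r-\zeta,
\]
\[
P=\eta^2(B^*B+\eta^2)^{-1},\qquad R=\eta(B^*B+\eta^2)^{-1}B^*.
\]
The operator $B^*B+\eta^2$ is invertible and elliptic of order zero. Hence $P\in\Psi^0$ and $R\in\Psi^{-\mu}$ for each fixed $\eta$, and it suffices to prove operator bounds on smooth functions. Formula \eqref{Tikh} gives
\begin{equation}\label{split}
\Lambda^r\big(T_\alpha(m_\delta)-u\big)=-P\Lambda^ru+\delta\eta^{-1}R\eps .
\end{equation}
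Condition \eqref{stab} becomes $\|v\|_{-\nu}\le C\|Bv\|$. With $q=\tau-r$, estimate \eqref{rate} is equivalent to the two bounds
\begin{equation}\label{opbounds}
\|P\|_{q\to-p}\le C\eta^\beta\quad(p+q\ge0),\qquad
\|R\|_{s\to-p}\le C\eta^\gamma\quad(p+s\ge-\mu).
\end{equation}

Suppose now that $Be_j=b_je_j$. Then $P$ and $R$ are diagonal, with entries $\eta^2/(b_j^2+\eta^2)$ and $\eta b_j/(b_j^2+\eta^2)$. The operators $B=\Lambda^{-\mu}$ and $B=\Lambda^{-\nu}$ both belong to $\Psi^{-\mu}$ and satisfy \eqref{stab}. Testing with $e_j$ and with the constant function gives the following lower bounds.

\begin{lemma}\label{lem:comm}
Let $B=\Lambda^{-n}$ with $n\in\{\mu,\nu\}$, and let $\eta=\lambda_j^{-n}$. Then
\[
\|P\|_{q\to-p}\ge\tfrac12\max\{\eta^{(p+q)/n},\eta^2\},\qquad
\|R\|_{s\to-p}\ge\tfrac12\max\{\eta^{(p+s)/n},\eta\}.
\]
In particular, the exponents in Theorem \ref{thm:rate}(i) cannot be increased.
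\end{lemma}

For every diagonal $B\in\Psi^{-\mu}$ the entries of $R$ are at most $C\min\{1,\eta^{-1}\lambda_j^{-\mu}\}$. Thus $\|R\|_{s\to-p}\le C\max\{1,\eta^{(p+s)/\mu}\}$, which suggests the threshold $\kappa=2$ for all $s$.

Let us explain informally why the true threshold is smaller. The operators $P$ and $R$ average the evolution generated by $B$ over times of order $1/\eta$. The Hamiltonian flow of a symbol of order $-\mu$ can change the frequency at speed $|\xi|^{-\mu}$. So frequencies up to $\eta^{-1/(\mu+1)}$ can be mixed with each other, while higher ones cannot. The next two sections prove both halves of this picture.

\section{Proof of the upper bounds}\label{sec:upper}

We use the standard calculus \cite{Shubin}. In particular, the commutator is a continuous map $\Psi^m\times\Psi^{m'}\to\Psi^{m+m'-1}$. We also use the following theorem, see \cite{Str} and \cite[Ch.~XII, \S1]{Taylor}. If $|f^{(k)}(\lambda)|\le C_k\lambda^{m-k}$ on $[1,\infty)$ for all $k$, then $f(\Lambda)\in\Psi^m$, and each of its seminorms is controlled by finitely many $C_k$.

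Fix a smooth function $w\ge1$ with $w(\lambda)=1$ for $\lambda\le1$ and $w(\lambda)=\lambda$ for $\lambda\ge2$. For $L\ge1$ define
\[
\Theta=w(\Lambda/L),\qquad Q_\sigma=\Theta^\sigma Q\,\Theta^{-\sigma}.
\]
For $n\ge0$ and $q\in\R$ we have, uniformly in $L$,
\begin{equation}\label{Theta}
\|\Theta^nv\|_q\simeq\|v\|_q+L^{-n}\|v\|_{q+n},\qquad \|\Theta^{-n}v\|_q\le CL^n\|v\|_{q-n}.
\end{equation}

\begin{lemma}\label{lem:commutator}
Let $Q\in\Psi^m$, $\sigma\in\R$ and $\theta\ge0$. Uniformly in $L\ge1$,
\[
\|(Q_\sigma-Q)v\|\le CL^{-\theta}\|v\|_{m-1+\theta}.
\]
\end{lemma}

\begin{proof}
Let $n=|\sigma|$. The function $w(\lambda/L)^n-1$ vanishes for $\lambda\le L$. For $\lambda\ge L$ its $k$th derivative is at most $C_k(\lambda/L)^{n+\theta}\lambda^{-k}$. Hence $L^{n+\theta}(\Theta^n-I)$ is bounded in $\Psi^{n+\theta}$, and $L^{n+\theta}[\Theta^n,Q]$ is bounded in $\Psi^{n+\theta+m-1}$. Now apply the second estimate in \eqref{Theta} to the identities $Q_n-Q=[\Theta^n,Q]\Theta^{-n}$ and $Q_{-n}-Q=-\Theta^{-n}[\Theta^n,Q]$.
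\end{proof}

Next we introduce the energy norm and the modulus of stability,
\[
\tn v^2=\|v\|^2+\eta^{-2}\|Bv\|^2,\qquad
\omega_q=\sup\{\|v\|_{-q}:\tn v\le1\}\quad(q\ge0).
\]
For $-\mu\le q<0$ we set $\omega_q=\eta^{q/\mu}$. Then $\omega_q$ is nonincreasing in $q$, and $\omega_0\le1$. If \eqref{stab} holds, interpolation between $L^2$ and $H^{-\nu}$ gives
\begin{equation}\label{omega}
\omega_q\le C\eta^{\min\{q/\nu,1\}},\qquad q\ge0.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\sigma\in\R$, and let $K\ge1$ be large enough, depending on $B$ and $\sigma$. Take $L=K\eta^{-1/(\mu+1)}$. If \eqref{stab} holds with $\nu<\mu+1$, one may instead take $L=K$. In both cases, uniformly in $\eta$,
\begin{align}
\tn{\Theta^\sigma Pf}&\le C\omega_q\|\Theta^\sigma f\|_q,\qquad q\ge0,\label{enP}\\
\tn{\Theta^\sigma Rg}+\eta\|\Theta^\sigma Rg\|_\mu&\le C\|\Theta^\sigma g\|.\label{enR}
\end{align}
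\end{lemma}

\begin{proof}
In the first case we use Lemma \ref{lem:commutator} with $\theta=\mu+1$. In the second case we use it with $\theta=\mu+1-\nu$ and then apply \eqref{stab}. For large $K$ we obtain in both cases
\begin{equation}\label{small}
\|(B_{\pm\sigma}-B)y\|\le\tfrac15\eta\tn y .
\end{equation}
The function $v=Pf+Rg$ solves $v+\eta^{-2}B^*Bv=f+\eta^{-1}B^*g$. Pairing this equation with $\Theta^{2\sigma}v$ and writing $y=\Theta^\sigma v$, we get
\[
\|y\|^2+\eta^{-2}\bra B_\sigma y,B_{-\sigma}y\cet=\bra\Theta^\sigma f,y\cet+\eta^{-1}\bra\Theta^\sigma g,B_{-\sigma}y\cet .
\]
By \eqref{small}, the left side is at least $\frac12\tn y^2$. The right side is at most $(\omega_q\|\Theta^\sigma f\|_q+\frac65\|\Theta^\sigma g\|)\tn y$. This proves \eqref{enP} and the bound for the first term in \eqref{enR}.

When $f=0$, the equation can be written as
\[
\eta\Lambda^\mu y=(\Lambda^\mu B^*)_\sigma\big(\Theta^\sigma g-\eta^{-1}B_\sigma y\big).
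\]
The operator $(\Lambda^\mu B^*)_\sigma$ is uniformly bounded on $L^2$, by Lemma \ref{lem:commutator} with $\theta=0$. Since $\eta^{-1}\|B_\sigma y\|\le\frac65\tn y$, the bound for the second term follows.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $s\le0$, and let $L$ be as in Lemma \ref{lem:energy} with $\sigma=s$. If $p+s\ge-\mu$, then
\[
\|R\|_{s\to-p}\le C\big(L^{-s}\omega_p+\omega_{p+s}\big).
\]
If $p+s\ge0$, the same bound holds for $\|P\|_{s\to-p}$.
\end{proposition}

\begin{proof}
Let $y=\Theta^sRg$. By \eqref{enR} and \eqref{Theta},
\[
\|y\|_{-n}\le C\omega_n\|\Theta^sg\|\le C\omega_nL^{-s}\|g\|_s,\qquad n\ge-\mu.
\]
For $n\ge0$ this uses the definition of $\omega_n$, and for $n<0$ it uses interpolation between $L^2$ and $H^\mu$. By \eqref{Theta} again, $\|Rg\|_{-p}\le C(\|y\|_{-p}+L^s\|y\|_{-p-s})$, and the claim follows. For $P$ we use \eqref{enP} with $q=0$ in the same way.
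\end{proof}

We can now prove the positive parts of the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:conv}(i)]
Since $B$ is injective on $L^2$, the spectral theorem gives $P\Lambda^ru\to0$ in $L^2$. As $p\ge0$, this handles the first term in \eqref{split}. For the second term, Proposition \ref{prop:upper} gives
\[
\delta\eta^{-1}\|R\|_{s\to-p}\le C\delta\eta^{-1}\big(\eta^{s/(\mu+1)}+\eta^{(p+s)/\mu}\big).
\]
Here $\delta\simeq\eta^{2/\kappa}$. The first summand on the right stays bounded because $\kappa\le\kappa_*(s)$, and the second because of \eqref{range}. So it is enough to consider $\eps$ in the dense subspace $L^2\subset H^s$. For such $\eps$ the spectral theorem gives $R\eps\to0$ in $L^2$, and $\delta/\eta$ is bounded since $\kappa\le2$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:rate}]
We verify \eqref{opbounds}.

(i) Take $L=K$, so that $\Theta^\sigma$ is comparable to $\Lambda^\sigma$. Proposition \ref{prop:upper} and \eqref{omega} give $\|R\|_{s\to-p}\le C\omega_{p+s}\le C\eta^\gamma$. With $n=(p+q)/2$ and $\sigma=(q-p)/2$, estimate \eqref{enP} gives
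\[
\|Pf\|_{-p}\le C\|\Theta^\sigma Pf\|_{-n}\le C\omega_n^2\|\Theta^\sigma f\|_n\le C\eta^\beta\|f\|_q .
\]

(ii) Take $L=K\eta^{-1/(\mu+1)}$. Since $\nu\ge\mu+1$, we have $\omega_n\le C\eta^{\rho(n)}$ for $n\ge0$ and $L^{-s}\simeq\eta^{\rho(s)}$ for $s\le0$. The function $\rho$ has Lipschitz constant $1/(\mu+1)$, so $\rho(p+s)\ge\rho(p)+\rho(s)$ for $s\le0$. Proposition \ref{prop:upper} now gives the bound for $R$ when $p\ge0$. When $p<0$, both terms in that proposition are at most $C\eta^{(p+s)/\mu}$.

The same proposition with $s=q$ gives the bound for $P$ when $q\le0$. The case $p\le0$ follows because $P=P^*$. Finally, if $p,q\ge0$, then \eqref{enP} with $\sigma=0$ gives $\|P\|_{q\to-p}\le C\omega_p\omega_q\le C\eta^\beta$.
\end{proof}

\section{A model problem: sensitivity vanishing on a hypersurface}\label{sec:model}

\subsection{The operator}
Choose $b\in C^\infty(N)$ such that $\Sigma=\{b=0\}$ is nonempty and $db\ne0$ on $\Sigma$. Let $\Phi:\R\to\R$ vanish on $(-\infty,0]$ and be piecewise linear with slopes in $[0,M]$. We will choose $\Phi$ later. Let $\widetilde\Phi$ be its convolution with a fixed nonnegative mollifier, and set $h(\lambda)=\exp\widetilde\Phi(\log\lambda)$. Then $h\ge1$ is nondecreasing, $h(\lambda)\simeq\exp\Phi(\log\lambda)$, and
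\begin{equation}\label{slow}
h(\lambda')\le h(\lambda)\max\{1,(\lambda'/\lambda)^M\}.
\end{equation}
We define
\[
D=h(\Lambda),\qquad B_0=\Lambda^{-\mu-1/2}\,b\,\Lambda^{1/2},\qquad B=DB_0D^{-1},\qquad A=B\Lambda^r .
\]

Let us check that $B\in\Psi^{-\mu}$. The operator $F=\log h(\Lambda)$ belongs to $\Psi^{1/2}$, so the iterated commutators satisfy $\mathrm{ad}_F^kB_0\in\Psi^{-\mu-k/2}$. Taylor's formula gives
\[
B=\sum_{k<n}\frac{\mathrm{ad}_F^kB_0}{k!}+\int_0^1\frac{(1-y)^{n-1}}{(n-1)!}\,D^y(\mathrm{ad}_F^nB_0)D^{-y}\,dy .
\]
The integral maps $H^q$ to $H^{q+\mu+n/2-M}$ for all $q$. Hence $B$ differs by a smoothing operator from an asymptotic sum of the operators $\mathrm{ad}_F^kB_0/k!$. Thus $A\in\Psi^{-t}$, with leading symbol $b(x)|\xi|^{-t}$ as in Example 1.

The next lemma is a form of Hardy's inequality.

\begin{lemma}\label{lem:hardy}
For $n>0$ and $v\in C^\infty(N)$,
\begin{align}
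\|D^{\pm1}v\|_n&\le C\|D^{\pm1}Bv\|_{n+\mu+1},\label{hardy1}\\
\|Dv\|_n&\le C\|DB^*v\|_{n+\mu+1}.\label{hardy2}
\end{align}
\end{lemma}

\begin{proof}
We construct a linear operator $S$ with $S(bf)=f$ that is bounded $H^q\to H^{q-1}$ for every $q>1/2$. Use a partition of unity. Away from $\Sigma$ we divide by $b$. Near $\Sigma$ we take coordinates with $b=x_1$, and send a localized function $g$ to
\[
\int_0^1(\partial_1g)(yx_1,x')\,dy,
\]
multiplied by a cutoff. If $g=x_1f$, this integral equals $f$. By Plancherel's theorem, the dilation $x_1\mapsto yx_1$ has norm at most $y^{-1/2+\min\{0,q-1\}}$ on $H^{q-1}(\R^d)$. This is integrable over $(0,1)$ when $q>1/2$.

The operator $D^2SD^{-2}$ has the same mapping properties. To see this, let $\Pi_i$ be the spectral projection of $\Lambda$ for the interval $[2^i,2^{i+1})$. For every $q'>1/2$,
\[
\|\Pi_i\Lambda^{q-1}D^2SD^{-2}\Lambda^{-q}\Pi_k\|\le C_{q'}\,2^{(i-k)(q-q')}\,h(2^i)^2/h(2^k)^2 .
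\]
Take $q'\in(1/2,q)$ if $i\le k$, and $q'=q+2M+1$ if $i>k$. By \eqref{slow} the right side is then at most $C2^{-c|i-k|}$, and Schur's test applies.

We have shown that $\|D^jf\|_{q-1}\le C\|D^j(bf)\|_q$ for $q>1/2$ and $j\in\{0,2\}$. The choice $f=\Lambda^{1/2}D^{-1}v$, $q=n+1/2$ gives \eqref{hardy1}. The choice $f=\Lambda^{-\mu-1/2}Dv$, $j=0$, $q=n+\mu+3/2$ gives \eqref{hardy2}.
\end{proof}

\subsection{Transfer between frequencies}
Let $\chi\in C^\infty(N)$ equal $1$ near $\Sigma$ and be supported where $db\ne0$. Let $\psi$ be a real Schwartz function on $\R$ with $\psi(0)=1$ whose Fourier transform vanishes near the origin. For $\lambda\ge1$ put $f_\lambda=\chi\,\psi(\lambda b)$. Then
\begin{equation}\label{flambda}
\|f_\lambda\|_q\le C_q\lambda^{q-1/2},\qquad
\|D^{-1}f_\lambda\|_q\le C_q\lambda^{q-1/2}/h(\lambda),\qquad q\in\R .
\end{equation}
Indeed, for integers $q\ge0$ the first bound follows by differentiation. For negative integers, write $\psi$ as the $|q|$th derivative of a Schwartz function and integrate by parts along a vector field $X$ with $Xb=1$ near the support of $\chi$. Interpolation gives the other values of $q$. The second bound follows from the first, because \eqref{slow} implies
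\[
h(\lambda)\|D^{-1}f\|_q\le\|f\|_q+\lambda^M\|f\|_{q-M}.
\]
The bounds \eqref{flambda} also hold with $\psi'$ in place of $\psi$, and after multiplying $f_\lambda$ by a fixed smooth function.

Our test functions are $\phi_\lambda=D^{-1}\Lambda^{1/2}f_\lambda$. They satisfy
\begin{equation}\label{phi}
\|D\phi_\lambda\|_q\le C_q\lambda^q,\qquad \|\phi_\lambda\|_q\le C_q\lambda^q/h(\lambda).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $q\in\R$ and $0<\theta<1$. If $L$ is large enough, $\eta=L^{-\mu-1}$ and $1\le\lambda\le L^{1-\theta}$, then
\[
\min\{\|P\phi_\lambda\|_q,\|R^*\phi_\lambda\|_q\}\ge L^{q-\theta}/h(L).
\]
\end{lemma}

\begin{proof}
The functions $z=P\phi_\lambda$ and $g=R^*\phi_\lambda$ satisfy
\[
Bz=\eta g,\qquad B^*g=\eta(\phi_\lambda-z).
\]
Let $\Gamma(v)$ be the mean value of $\Lambda^{-1/2}Dv$ over $\Sigma$. Then $\Gamma(\phi_\lambda)=1$. Also $\Gamma(B^*g)=0$, because $b$ vanishes on $\Sigma$. Hence $\Gamma(z)=1$, and the trace theorem gives $\|Dz\|_{\theta/4}\ge c>0$.

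Put $X_n=L^{-n}\|Dz\|_n$ and $Y_n=L^{-n}\|Dg\|_n$. By Lemma \ref{lem:hardy} and \eqref{phi}, for $n>0$,
\[
X_n\le CY_{n+\mu+1},\qquad Y_n\le CX_{n+\mu+1}+CL^{-\theta}.
\]
We start from $X_{\theta/4}\ge cL^{-\theta/4}$ and apply these inequalities a fixed number of times. For each $v\in\{z,g\}$ we find an index $n>\max\{q,0\}$, independent of $L$ and $\lambda$, such that for large $L$
\begin{equation}\label{high}
L^{-n}\|Dv\|_n\ge cL^{-\theta/4}.
\end{equation}

On the other hand, Lemma \ref{lem:energy} shows that $P_\sigma$ and $R_\sigma$ are uniformly bounded on $L^2$ for every $\sigma\in\R$. The factor $K$ there only changes $\Theta$ into a comparable weight. By duality $(R^*)_\sigma$ is bounded as well. With \eqref{Theta} and \eqref{phi} this gives $\|v\|_\sigma\le C_\sigma L^\sigma$ for all $\sigma\ge0$.

Split $v$ at the frequency $L^{1+\theta'}$, where $\theta'(M+n-q)=\theta/4$. We use \eqref{slow} on both parts, and the last bound with $\sigma=n+M+k$ on the high part. This yields
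\[
L^{-n}\|Dv\|_n\le h(L)L^{\theta/4-q}\|v\|_q+C_kL^{M-\theta'k}.
\]
For large $k$ the last term is $O(L^{-1})$. Comparing with \eqref{high} we get $\|v\|_q\ge cL^{q-\theta/2}/h(L)$, which proves the lemma.
\end{proof}

\subsection{Divergence in the sense of distributions}

\begin{proof}[Proof of Theorem \ref{thm:conv}(ii)]
Let $\Phi$ have the slopes $0$ and $M=r+1$ on alternate intervals. We take the intervals so long that
\[
\liminf_{x\to\infty}\Phi(x)/x=0,\qquad\limsup_{x\to\infty}\Phi(x)/x=r+1 .
\]

First we show that $A$ is injective on $L^2$. Let $v\in L^2$ and $Av=0$. Then $f=\Lambda^{r+1/2}D^{-1}v$ satisfies $bf=0$. The function $f_\lambda-1$ vanishes on $\Sigma$, so it is a smooth multiple of $b$. Therefore, for every $\phi\in C^\infty(N)$,
\[
|\bra f,\phi\cet|=|\bra f,\phi f_\lambda\cet|\le\|v\|\,\|D^{-1}(\phi f_\lambda)\|_{r+1/2}\le C\lambda^r/h(\lambda).
\]
The right side tends to zero along a sequence of $\lambda$. Hence $f=0$ and $v=0$.

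Next take $\varphi=\Lambda^r\phi_1$ and a sequence $L\to\infty$ along which $h(L)=L^{o(1)}$. Define $\delta$ by $\alpha(\delta)=\eta^2$, where $\eta=L^{-\mu-1}$. By Lemma \ref{lem:lower}, the functional
\[
\eps\mapsto\bra T_{\alpha(\delta)}(\delta\eps),\varphi\cet=\delta\eta^{-1}\bra\eps,R^*\phi_1\cet
\]
has norm on $H^s$ equal to
\begin{equation}\label{blow}
\delta\eta^{-1}\|R^*\phi_1\|_{-s}\ge\eta^{\frac2\kappa-1+\frac s{\mu+1}+o(1)}.
\end{equation}
If $\kappa>\kappa_*(s)$, this tends to infinity. By the uniform boundedness principle, the functionals are unbounded at some $\eps\in H^s$. Since $T_\alpha(Au)\to u$ in $H^r$, we obtain \eqref{diverge}.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:rate}]
By Lemma \ref{lem:comm} we may assume that $\nu\ge\mu+1$. Fix a small $\theta>0$. For $x\ge0$ we keep the graph of $\Phi$ between the lower line $(\mu+1+\theta)x$ and the upper line $(\nu+\theta)x$. Then \eqref{hardy1} gives
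\[
\|v\|_{-\nu}\le C\|D^{-1}v\|_\theta\le C\|D^{-1}Bv\|_{\mu+1+\theta}\le C\|Bv\|,
\]
so \eqref{stab} holds.

Let $\Phi$ follow the upper line up to $x_1=1$. For $j=1,2,\dots$, let it follow the upper line from $x_j$ to $\log l_j:=(j+1)x_j$. Then it stays constant until it meets the lower line, at a point $\log L_j$. Then it rises with slope $M=\nu+2$ until it meets the upper line, at $x_{j+1}$. (If $\nu=\mu+1$, the two lines coincide and the last two steps are void.)

Take $L=L_j$, $\eta=L^{-\mu-1}$ and $\lambda=l_j^{1-\theta}\le L^{1-\theta}$, with $j$ large. Since $l_j^{\nu+\theta}=L^{\mu+1+\theta}$, we have
\[
h(L)=\eta^{-1+O(\theta)},\qquad h(\lambda)=\eta^{-1+O(\theta)},\qquad\lambda=\eta^{-1/\nu+O(\theta)}.
\]
Here and below the constants in $O(\theta)$ depend only on $\mu$, $\nu$ and the Sobolev indices. We apply Lemma \ref{lem:lower} to $\phi_\lambda$ and to $\phi_1$. Duality and \eqref{phi} then give, for all real $\sigma$ and $p$,
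\begin{equation}\label{lowerop}
\min\{\|P\|_{\sigma\to-p},\|R\|_{\sigma\to-p}\}\ge\eta^{\frac\sigma{\mu+1}+\min\{\frac p\nu,1\}+O(\theta)}.
\end{equation}
For $\sigma\le0\le p$ the exponent is $\rho(\sigma)+\rho(p)+O(\theta)$. For $p<0$ we have $\gamma=(p+s)/\mu$. Since $\theta$ is arbitrarily small, \eqref{lowerop} and Lemma \ref{lem:comm} show that $\gamma$ is optimal. They also show that $\beta$ is optimal if $q\le0$ or, by symmetry, if $p\le0$.

It remains to consider $p,q>0$. In this case
\[
\beta=\min\{(p+q)/\nu,\ 2,\ 1+p/\nu,\ 1+q/\nu\}.
\]
The first two values are covered by Lemma \ref{lem:comm}. By symmetry it is enough to prove
\begin{equation}\label{mixed}
\|P\|_{q\to-p}\ge\eta^{1+p/\nu+O(\theta)}.
\end{equation}
If $\nu=\mu+1$, this follows from \eqref{lowerop}, because $\|P\|_{q\to-p}=\|P\|_{p\to-q}$.

Let $\nu>\mu+1$ and put $\lambda'=L^{3\theta/(\nu-\mu-1)}$. For small $\theta$ and large $j$ we have $\lambda'\le\lambda$, and $h(x)\simeq x^{\nu+\theta}$ on $[\lambda',\lambda]$. On this interval
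\[
\partial_x\phi_x=B^*g_x,\qquad g_x=D^{-1}\Lambda^{\mu+1/2}\big(\chi\psi'(xb)\big),\qquad\|g_x\|\le Cx^{\mu-\nu},
\]
by \eqref{flambda}. Since $\|P^{1/2}B^*\|\le\eta$, integration in $x$ gives
\[
\|P^{1/2}(\phi_\lambda-\phi_{\lambda'})\|\le C\eta L^{-3\theta}.
\]
Lemma \ref{lem:lower} gives the larger lower bound $\|P^{1/2}\phi_\lambda\|\ge\|P\phi_\lambda\|\ge c\eta L^{-2\theta}$. Consequently
\[
\bra P\phi_\lambda,\phi_{\lambda'}\cet\ge\tfrac12\|P^{1/2}\phi_\lambda\|^2\ge\eta^{2+O(\theta)}.
\]
By \eqref{phi}, $\|\phi_\lambda\|_p\le\eta^{1-p/\nu+O(\theta)}$ and $\|\phi_{\lambda'}\|_q\le\eta^{O(\theta)}$. This proves \eqref{mixed}.
\end{proof}

\section{Almost sure convergence for white noise}\label{sec:white}

In this section $B\in\Psi^{-\mu}$ is injective on $L^2$, $\eta\le1/2$ and $p>d/2-\mu$. We have $\|T_\alpha(W)\|_\zeta=\eta^{-1}\|RW\|_{-p}$. We write $R_\eta$ when the dependence on $\eta$ matters. Almost surely, $\eta\mapsto R_\eta W$ is a smooth map into $H^{-p}$.

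The mean square of the propagated noise is
\[
V_p^2:=\E\|RW\|_{-p}^2=\|\Lambda^{-p}R\|_{\HS}^2=\sum_j\lambda_j^{-2p}\|R^*e_j\|^2,
\]
where $\HS$ denotes the Hilbert--Schmidt norm. Since $\|R^*\|\le\frac12$ and $\|R^*v\|\le\eta^{-1}\|Bv\|$, we have
\begin{equation}\label{entries}
\|R^*e_j\|\le C\min\{1,\eta^{-1}\lambda_j^{-\mu}\}.
\end{equation}
Under \eqref{stab} we also have $\|Rg\|_{-\nu}\le C\|BRg\|\le C\eta\|g\|$, and so $\|R^*e_j\|\le C\eta\lambda_j^\nu$.

Let $U_p=\eta^{\gamma_W}$, multiplied by $|\log\eta|^{1/2}$ in the exceptional cases of Theorem \ref{thm:white}(iii). For $p<d/2$ we have $U_p=\eta^{(p-d/2)/\mu}$, which does not involve $t_0$.

\begin{lemma}\label{lem:as}
Suppose that $p<d/2$ or that \eqref{stab} holds. Then $V_p\le CU_p$, and almost surely $\|RW\|_{-p}=O(U_p)$. If $p>d/2$, then almost surely $RW\to0$ in $H^{-p}$, also without \eqref{stab}.
\end{lemma}

\begin{proof}
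The bound $V_p\le CU_p$ follows by summing the above estimates for $\|R^*e_j\|$ over dyadic blocks of eigenvalues, with Weyl's law.

Consider first the cases where $p<d/2$, or where \eqref{stab} holds and $p\le\nu+d/2$. By Proposition \ref{prop:upper} and \eqref{omega},
\begin{equation}\label{opsmall}
\|R\|_{0\to-p}\le C\omega_p\le CU_p|\log\eta|^{-1/2}.
\end{equation}
Let $I_n=[2^{-n-1},2^{-n}]$, and define a map from $L^2(N)$ to $L^2(I_n,d\eta/\eta;H^{-p})^2$ by
\[
\mathcal K_ng=(R_\eta g,\ \eta\partial_\eta R_\eta g)_{\eta\in I_n}.
\]
We have $\eta\partial_\eta R=R\,(BB^*-\eta^2)(BB^*+\eta^2)^{-1}$, and the factor after $R$ has norm at most one. Hence $\|\mathcal K_n\|_{\HS}+\sqrt n\,\|\mathcal K_n\|\le CU_p(2^{-n})$. The Gaussian concentration inequality \cite{Ledoux} gives
\[
\mathbb P\big(\|\mathcal K_nW\|>\|\mathcal K_n\|_{\HS}+\sqrt n\,\|\mathcal K_n\|\big)\le e^{-n/2}.
\]
By the Borel--Cantelli lemma, almost surely $\|\mathcal K_nW\|=O(U_p(2^{-n}))$. The Cauchy--Schwarz inequality in the variable $\eta$ now gives, with a finite random constant $C_W$,
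\begin{equation}\label{equi}
\|R_\eta W-R_{\eta'}W\|_{-p}\le C_WU_p(\eta)|\log(\eta/\eta')|^{1/2},\qquad\eta,\eta'\in I_n .
\end{equation}
Averaging over $\eta'\in I_n$ yields $\|R_\eta W\|_{-p}=O(U_p)$.

For the remaining cases we use a singular system $Bv_j=\sigma_jw_j$, with $\sigma_j\downarrow0$. The variables $G_j=\bra W,w_j\cet$ are independent standard Gaussians. For each fixed $\eta$ we have, in mean square,
\begin{equation}\label{svd}
RW=\sum_j\frac{\eta\sigma_j}{\sigma_j^2+\eta^2}\,G_jv_j=\eta\sum_j\frac{\sigma_j^2}{\sigma_j^2+\eta^2}\,G_j\frac{v_j}{\sigma_j}.
\end{equation}
In both series the multipliers are bounded and have total variation at most one in $j$.

If $p>d/2$, then $\sum\|v_j\|_{-p}^2=\sum\lambda_j^{-2p}<\infty$. So the series $\sum G_jv_j$ of independent terms converges in $H^{-p}$ almost surely. By Abel summation, the first series in \eqref{svd} converges uniformly in $\eta$. By continuity it equals $RW$ for all $\eta$ simultaneously. Each of its terms tends to zero with $\eta$, so $RW\to0$.

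If \eqref{stab} holds, then $w_j\mapsto v_j/\sigma_j$ extends to a bounded map into $H^{-\nu}$. For $p>\nu+d/2$ the embedding $H^{-\nu}\subset H^{-p}$ is Hilbert--Schmidt, so $\sum\|v_j/\sigma_j\|_{-p}^2<\infty$. The same argument applied to the second series gives $\|RW\|_{-p}=O(\eta)$.
\end{proof}

Next we identify the leading term.

\begin{lemma}\label{lem:weyl}
Let $B$ be classical with principal symbol $b_0$, and let $p<d/2$. Then almost surely
\[
\lim_{\eta\to0}\eta^{(d-2p)/\mu}\|RW\|_{-p}^2=J_p:=\frac1{(2\pi)^d}\int_{T^*N}\frac{|\xi|^{-2p}|b_0|^2}{(1+|b_0|^2)^2}\,dx\,d\xi .
\]
\end{lemma}

\begin{proof}
Put $\hbar=\eta^{1/\mu}$. We first show that $\hbar^{d-2p}V_p^2\to J_p$. Let $\vartheta\in C_0^\infty(0,\infty)$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $[1/K,K]$. Put $Z=\vartheta(\hbar\Lambda)(\hbar\Lambda)^{-p}$. By \eqref{entries} and Weyl's law,
\begin{equation}\label{tails}
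0\le\hbar^{d-2p}V_p^2-\hbar^d\|R^*Z\|_{\HS}^2\le C\big(K^{2p-d}+K^{d-2p-2\mu}\big).
\end{equation}
Both powers of $K$ are negative.

We now complexify and use the semiclassical calculus for symbols $c\in C_0^\infty(T^*N\setminus0)$, see \cite[Ch.~14]{Zworski}. Let $\equiv$ denote equality up to an error $O(\hbar^{1-d/2})$ in Hilbert--Schmidt norm. We need three standard facts:
\begin{itemize}
\item $(2\pi\hbar)^d\|\Op(c)\|_{\HS}^2\to\int|c|^2\,dx\,d\xi$;
\item $\hbar^mQ\Op(c)\equiv\Op(q_0c)$ if $Q\in\Psi^m$ is classical with principal symbol $q_0$;
\item $Z\equiv\Op(\vartheta(|\xi|)|\xi|^{-p})$.
\end{itemize}
Take $c=\vartheta(|\xi|)|\xi|^{-p}/(1+|b_0|^2)$. Then $(I+\eta^{-2}B^*B)\Op(c)\equiv Z$. We apply the operator $R^*=\eta^{-1}B(I+\eta^{-2}B^*B)^{-1}$, whose norm is at most $\frac12$, and obtain
\[
R^*Z\equiv\eta^{-1}B\Op(c)\equiv\Op(b_0c).
\]
Thus $(2\pi\hbar)^d\|R^*Z\|_{\HS}^2\to\int|b_0c|^2\,dx\,d\xi$. Letting $K\to\infty$ in \eqref{tails} proves the claim about $V_p$.

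The variance of $\|RW\|_{-p}^2$ is at most $2\|R\|_{0\to-p}^2V_p^2$. Since $\omega_p\le\eta^{\min\{p,0\}/\mu}$, this is $O(\eta^{c_1}U_p^4)$ for some $c_1>0$. By Chebyshev's inequality and the Borel--Cantelli lemma, the stated limit holds almost surely along $\eta=2^{-n/k}$, $n\to\infty$, for every positive integer $k$. We compare a general $\eta$ with the nearest such point by \eqref{equi}, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:white}]
For $\zeta\le r$ the first term in \eqref{split} tends to zero in $H^{-p}$, so only the noise term matters. Note that for $\alpha=\alpha(\delta)$,
\begin{equation}\label{scaling}
\delta\eta^{-1}\eta^{(p-d/2)/\mu}\simeq\eta^{(\zeta_*-\zeta)/\mu}.
\end{equation}

(i) If $\kappa<2$, then $\zeta_*>r-d/2$. We may therefore increase $\zeta$ and assume that $p<d/2$. Lemma \ref{lem:as} and \eqref{scaling} then give the convergence. If $\kappa=2$, then $\delta/\eta$ is constant and $p>d/2$, so the last assertion of Lemma \ref{lem:as} applies.

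Let $\kappa>2$ and let $A$ be the operator of Theorem \ref{thm:conv}(ii). By \eqref{blow} with $s=0$, the variances of the Gaussian variables $\bra T_{\alpha(\delta)}(\delta W),\varphi\cet$ tend to infinity along a sequence $\delta\to0$. Hence these variables are almost surely unbounded.

(ii) Formula \eqref{weyl} is Lemma \ref{lem:weyl} with $b_0=a|\xi|^{-r}$. Since $a\not\equiv0$, we have $J_p>0$. Thus almost surely
\begin{equation}\label{aslower}
\liminf_{\eta\to0}\eta^{(d/2-p)/\mu}\|RW\|_{-p}>0
\end{equation}
when $p<d/2$. For $p\ge d/2$, choose $d/2-\mu<p_1<p_2<d/2$ and write $p_2=\theta p_1+(1-\theta)p$. The inequality $\|v\|_{-p_2}\le\|v\|_{-p_1}^\theta\|v\|_{-p}^{1-\theta}$ and Lemma \ref{lem:weyl} show that \eqref{aslower} holds also then. By \eqref{scaling}, the noise term does not tend to zero when $\zeta\ge\zeta_*$.

(iii) The upper bounds are contained in Lemma \ref{lem:as}. For the optimality, apply \eqref{aslower} to $B=\Lambda^{-\mu}$, and to $B=\Lambda^{-\nu}$ with $\nu$ in place of $\mu$. For these operators we also have $\|RW\|_{-p}\ge c\eta|\bra W,1\cet|$. These three bounds give the three terms in $\gamma_W$, and by Fatou's lemma they carry over to the root mean square.
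\end{proof}

\section{Conclusion}

For Tikhonov regularization with rough data, injectivity alone gives convergence in the same Sobolev norms as ellipticity, as long as $\alpha$ is not too small. The limit is $\alpha\simeq\delta^{\kappa_*(s)}$ for arbitrary noise in $H^s$, and $\alpha\simeq\delta^2$ for typical white noise. The gap between the two comes from the transfer of noise from the frequency $\alpha^{-1/(2\mu+2)}$ down to low frequencies. This transfer affects the rates only when the stability estimate loses at least one derivative.

The thresholds and exponents above are sharp for the classes of operators considered. An individual operator may behave better than the worst member of its class, and we have not determined its exact range of convergence beyond the thresholds. Our lower bounds also leave open whether logarithmic factors can be gained in Theorem \ref{thm:rate}(ii).

\begin{thebibliography}{99}

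\bibitem{BHK} M.~Burger, T.~Helin and H.~Kekkonen, \emph{Large noise in variational regularization}, Trans. Math. Appl. 2 (2018); arXiv:1602.00520.

\bibitem{Cav} L.~Cavalier, \emph{Nonparametric statistical inverse problems}, Inverse Problems 24 (2008), 034004.

\bibitem{CS} Y.~Colin de Verdi\`ere and L.~Saint-Raymond, \emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0}, Comm. Pure Appl. Math. 73 (2020), 421--462.

\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{DFG} E.~Dolera, S.~Favaro and M.~Giordano, \emph{Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families}, arXiv:2608.11130.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Microlocal analysis of forced waves}, Pure Appl. Anal. 1 (2019); arXiv:1806.00809.

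\bibitem{Egger} H.~Egger, \emph{Regularization of inverse problems with large noise}, J. Phys. Conf. Ser. 124 (2008), 012022.

\bibitem{GVY} S.~Gugushvili, A.~W. van der Vaart and D.~Yan, \emph{Bayesian linear inverse problems in regularity scales}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020); arXiv:1802.08992.

\bibitem{KLS14} H.~Kekkonen, M.~Lassas and S.~Siltanen, \emph{Analysis of regularized inversion of data corrupted by white Gaussian noise}, Inverse Problems 30 (2014), 045009; arXiv:1311.6323.

\bibitem{KLS16} H.~Kekkonen, M.~Lassas and S.~Siltanen, \emph{Posterior consistency and convergence rates for Bayesian inversion with hypoelliptic operators}, Inverse Problems 32 (2016), 085005; arXiv:1507.01772.

\bibitem{Ledoux} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Mathe} P.~Math\'e, \emph{Bayesian inverse problems with non-commuting operators}, Math. Comp. 88 (2019); arXiv:1801.09540.

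\bibitem{MT} P.~Math\'e and U.~Tautenhahn, \emph{Regularization under general noise assumptions}, Inverse Problems 27 (2011), 035016.

\bibitem{Nat} F.~Natterer, \emph{Error bounds for Tikhonov regularization in Hilbert scales}, Applicable Anal. 18 (1984), 29--37.

\bibitem{NGW} R.~Nickl, S.~van de Geer and S.~Wang, \emph{Convergence rates for penalized least squares estimators in PDE constrained regression problems}, SIAM/ASA J. Uncertain. Quantif. 8 (2020); arXiv:1809.08818.

\bibitem{Shubin} M.~A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Str} R.~S. Strichartz, \emph{A functional calculus for elliptic pseudo-differential operators}, Amer. J. Math. 94 (1972), 711--722.

\bibitem{Taylor} M.~E. Taylor, \emph{Pseudodifferential Operators}, Princeton Univ. Press, 1981.

\bibitem{WSH} F.~Weidling, B.~Sprung and T.~Hohage, \emph{Optimal convergence rates for Tikhonov regularization in Besov spaces}, SIAM J. Numer. Anal. 58 (2020); arXiv:1803.11019.

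\bibitem{WH} F.~Werner and B.~Hofmann, \emph{Convergence analysis of (statistical) inverse problems under conditional stability estimates}, Inverse Problems 36 (2020); arXiv:1905.09765.

\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
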